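\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\dep}{\rightsquigarrow}

\begin{document}

\title[The Coxeter transformation and rowmotion]{The Coxeter transformation and rowmotion beyond distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
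Let $L$ be a finite semidistributive lattice with rowmotion $\rho$ and Coxeter matrix $C$. Marczinzik, Thomas and Y\i{}ld\i{}r\i{}m proved that $(\rho^{-1}C)^2=\id$ when $L$ is distributive. We prove that every congruence uniform lattice satisfies $(\rho^{-1}C+\id)^{h_0+1}(\rho^{-1}C-\id)^{h_1+1}=0$, for combinatorial invariants $h_0,h_1$ that vanish in the distributive case. Both exponents are exact for all Tamari lattices and for the weak orders of all symmetric groups, where we obtain the minimal polynomial of $\rho^{-1}C$. We also show that a finite lattice is congruence uniform if and only if its Coxeter matrix becomes triangular after permuting rows and columns. Finally, among semidistributive lattices the identity $(\rho^{-1}C)^2=\id$ characterises the distributive ones, while $(\rho^{-1}C)^2$ need not be unipotent.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite lattice and $\Bbbk L$ its incidence algebra over a field $\Bbbk$. For $x\in L$ let $P_x$ and $I_x$ be the corresponding indecomposable projective and injective modules. The \emph{Coxeter transformation} $C$ is the automorphism of the Grothendieck group given by $C[P_x]=-[I_x]$, and the \emph{Coxeter matrix} is its matrix in the basis of the $[P_x]$. We let a permutation $\pi$ of $L$ act by $[P_x]\mapsto[P_{\pi(x)}]$.

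A distributive lattice carries a distinguished permutation $\rho$, called \emph{rowmotion}. Confirming a conjecture of Hopkins, Marczinzik, Thomas and Y\i{}ld\i{}r\i{}m \cite[Theorem 1.1]{MTY} showed that
\begin{equation}\label{hopkins}
(\rho^{-1}C)^2=\id \qquad\text{for every finite distributive lattice.}
\end{equation}
Subsequent work has explained how $\rho$ can be recovered from $C$. Kl\'asz, Marczinzik and Thomas \cite{KMT} showed that the Coxeter matrix of an Auslander regular algebra, with suitably ordered vertices, is the product of the grade bijection and a triangular matrix; see also \cite{KKM}. Among lattices this covers only the distributive ones, since these are exactly the lattices with Auslander regular incidence algebra \cite{IM}. Barnard \cite{B} had extended rowmotion to semidistributive lattices, and it was shown in \cite{DJMSSTW} that her map is, up to conventions, the permutation in the Bruhat decomposition of $C$. To our knowledge, no extension of \eqref{hopkins} to rowmotion on a larger class of lattices has been given.

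We find one for \emph{congruence uniform} lattices, that is, lattices obtained from a point by repeatedly doubling intervals. This class contains the distributive lattices, the weak orders of finite Coxeter groups, the Cambrian lattices and all finite lattices of torsion classes; see \cite{Re,DIRRT}. In Definition \ref{weight} we give each join-irreducible element of such a lattice a non-negative integer weight. The weight of an arbitrary element is the sum of the weights of its canonical joinands. Let $h_0$, respectively $h_1$, be the largest weight of an element with an even, respectively odd, number of lower covers. Our first main result is the following.

\begin{theorem}\label{main}
Let $L$ be a congruence uniform lattice with at least two elements. Then
\[(\rho^{-1}C+\id)^{h_0+1}(\rho^{-1}C-\id)^{h_1+1}=0.\]
In particular $(\rho^{-1}C)^2$ is unipotent. If $L$ is distributive, then $h_0=h_1=0$ and the identity is \eqref{hopkins}.
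\end{theorem}

Let $\Tam_n$ be the Tamari lattice, realised as the lattice of torsion classes of the linearly oriented quiver of type $A_n$. It is a quotient of the weak order on the symmetric group $\mathfrak S_{n+1}$ \cite{Re,IT}. Its Coxeter transformation is periodic, see \cite{Kl} and the references there. In contrast, $\rho^{-1}C$ has large Jordan blocks, and Theorem \ref{main} predicts the largest size exactly.

\begin{theorem}\label{tamari}
Let $n\geq1$ and let $L$ be $\Tam_n$, the weak order on $\mathfrak S_{n+1}$, or any quotient of this weak order that has $\Tam_n$ as a quotient. The minimal polynomial of $\rho^{-1}C$ is
\[\lcm\big\{(\lambda+(-1)^r)^{r(n-r)+1} : 0\le r\le n\big\}.\]
Thus $(\rho^{-1}C)^2-\id$ has nilpotency index $\lfloor n^2/4\rfloor+1$. For $\Tam_n$ and for the weak order, neither exponent in Theorem \ref{main} can be lowered.
\end{theorem}

Theorem \ref{main} comes from a triangular form of $\rho^{-1}C$. Such a form exists for no other lattice, even if $\rho$ is replaced by an arbitrary permutation.

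\begin{theorem}\label{char}
The following are equivalent for a finite lattice $L$.
\begin{enumerate}
\item $L$ is congruence uniform.
\item There is a permutation $\pi$ of $L$ such that the matrix of $\pi^{-1}C$ is triangular for some total order on $L$.
\item The Leibniz expansion of $\det C$ has exactly one non-zero term.
\end{enumerate}
In this case $\pi=\rho$.
\end{theorem}

This should be compared with \cite[Theorem 1.4]{KMT}, where the elements are ordered by a linear extension of $L$ and the analogous condition characterises distributivity.

Since $\rho$ is defined on every semidistributive lattice, one would like to know whether $(\rho^{-1}C)^2$ is always unipotent or, failing that, whether unipotence characterises congruence uniformity. Our last result answers both questions in the negative, and gives the converse of \eqref{hopkins}.

\begin{theorem}\label{sd}
\begin{enumerate}
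\item A finite semidistributive lattice satisfies $(\rho^{-1}C)^2=\id$ if and only if it is distributive.
\item There is a semidistributive lattice with $34$ elements for which $\rho^{-1}C$ has an eigenvalue of absolute value greater than $1$.
\item There is a semidistributive lattice with $113$ elements that is not congruence uniform and for which $(\rho^{-1}C)^2$ is unipotent.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

All lattices are finite. We write $[\mathsf P]$ for $1$ if a statement $\mathsf P$ is true and for $0$ otherwise. Using dimension vectors, we identify the rational Grothendieck group of $\Bbbk L$ with the ring $V=\Q^L$ of functions on $L$, and we denote the class of a module by the same letter as the module. With the conventions of \cite{MTY},
\[P_x(z)=[z\le x],\qquad I_x(z)=[z\ge x].\]
Both families are bases of $V$. Write $I_x=\sum_y\alpha(x,y)P_y$ and $P_y=\sum_x\beta(y,x)I_x$.

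Let $J$ and $M$ be the sets of join-irreducible and meet-irreducible elements. We denote the lower cover of $j\in J$ by $j_*$ and the upper cover of $m\in M$ by $m^*$. We write $j\nearrow m$ if $j\not\le m$ and $j\le m^*$, we write $j\searrow m$ if $j\not\le m$ and $j_*\le m$, and $j\updownarrow m$ if both hold. We will use the following observation and its dual:
\begin{equation}\label{maximal}
\text{if $m$ is maximal with $j\not\le m$, then $m\in M$ and $j\nearrow m$.}
\end{equation}
Choosing $m\geq j_*$, we see that each $j\in J$ satisfies $j\updownarrow m$ for some $m$. Dually, each $m\in M$ satisfies $j\updownarrow m$ for some $j$.

The next lemma is a form of Rota's crosscut theorem \cite{Ro}.

\begin{lemma}\label{crosscut}
We have $\alpha(x,y)=\sum_X(-1)^{|X|}[x\le y\vee\bigvee X]$, where $X$ runs over all sets of upper covers of $y$. For $j\in J$ and $m\in M$ we have $\alpha(j,m)=-[j\nearrow m]$ and $\beta(m,j)=-[j\searrow m]$.
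\end{lemma}

\begin{proof}
Consider the linear form $f\mapsto\sum_X(-1)^{|X|}f(y\vee\bigvee X)$. It vanishes on $P_z$ if $z\not\geq y$. If $z\ge y$, its value on $P_z$ is the alternating sum over the sets of upper covers of $y$ lying below $z$, which is $[z=y]$. So it extracts the coefficient of $P_y$. The formula for $\alpha(j,m)$ is a special case, and the one for $\beta(m,j)$ is dual.
\end{proof}

A lattice is \emph{semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and dually. For $j,k\in J$ we write $j\dep k$ if $j\neq k$ and there is $z\in L$ with $j\le k\vee z$ and $j\not\le k_*\vee z$. This is the \emph{join dependency relation}. We need the following known results.

\begin{itemize}
\item[(L1)] $L$ is semidistributive if and only if $\updownarrow$ is the graph of a bijection $\kappa\colon J\to M$. In that case $j$ is the least element $z$ with $z\vee\kappa(j)=\kappa(j)^*$. See \cite[Theorem 2.56]{FJN} and \cite{RST}.
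\item[(L2)] $L$ is congruence uniform if and only if it is semidistributive and $\dep$ has no cycles. See \cite{Da} and \cite[Chapter II]{FJN}.
\item[(L3)] Let $L$ be semidistributive. Call $S\subseteq J$ a \emph{face} if $j\le\kappa(k)$ for all distinct $j,k\in S$, and put $x_S=\bigvee S$ and $y_S=\bigwedge\kappa(S)$. Then $S\mapsto x_S$ and $S\mapsto y_S$ are bijections from the set of faces to $L$. The map $k\mapsto y_S\vee k$ is a bijection from $S$ to the set of upper covers of $y_S$. Dually, $x_S$ has $|S|$ lower covers. See \cite{B,RST,DW}.
\end{itemize}
The elements of $S$ are the \emph{canonical joinands} of $x_S$, and \emph{rowmotion} is defined by $\rho(x_S)=y_S$. For a distributive lattice the faces are the antichains of $J$, and $\rho$ is the map of \cite{MTY}. Note that $k_*\le y_S$ for all $k\in S$.

Let $L$ be semidistributive. For $j\in J$ put
\[u_j=I_j,\qquad v_j=P_{\kappa(j)},\qquad w_j=1-v_j.\]
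For a face $S$ write $u^S=\prod_{j\in S}u_j$, and define $v^S$ and $w^S$ likewise. Then $u^S=I_{x_S}$ and $v^S=P_{y_S}$. It is convenient to work with
\[T=-C\rho^{-1},\qquad\text{so that}\qquad T(v^S)=u^S .\]
Write $T(v^S)=\sum_{S'}T_{S,S'}v^{S'}$. Since $-\rho^{-1}C(P_{x_S})=\sum_{S'}T_{S,S'}P_{x_{S'}}$, the operators $T$ and $-\rho^{-1}C$ are similar. We also define linear maps $\iota$ and $N$ on $V$ by
\[\iota(v^S)=w^S=\sum_{S'\subseteq S}(-1)^{|S'|}v^{S'},\qquad N=T\iota-\id .\]
Substituting $1-v_j$ for $v_j$ twice shows that $\iota^2=\id$. Hence
\begin{equation}\label{N}
T=(\id+N)\iota,\qquad N(w^S)=u^S-w^S .
\end{equation}
In this language, the proof of \eqref{hopkins} in \cite{MTY} says that $T=\iota$ for distributive lattices. We will show that for congruence uniform lattices $\iota$ is the leading term of $T$.

\section{The Coxeter transformation and rowmotion for congruence uniform lattices}

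Let $L$ be semidistributive. For $j\in J$ and a face $S$, consider the function
\[f_{j,S}(X)=\big[\,j\le y_S\vee\textstyle\bigvee X\,\big]\qquad(X\subseteq S).\]
Let $E(j,S)$ be the set of $k\in S$ on which it depends, that is, such that $f_{j,S}(X\cup\{k\})\neq f_{j,S}(X)$ for some $X$.

If $j\in S$, then $y_S\vee\bigvee(S\setminus\{j\})\le\kappa(j)$, so $f_{j,S}(X)=[j\in X]$ and $E(j,S)=\{j\}$. If $j\notin S$, then $j\dep k$ for every $k\in E(j,S)$, because $k_*\le y_S$. By Lemma \ref{crosscut} and (L3),
\begin{equation}\label{entry}
T_{S,S'}=\alpha(x_S,y_{S'})=\sum_{X\subseteq S'}(-1)^{|X|}\prod_{j\in S}f_{j,S'}(X).
\end{equation}
This sum vanishes if the product is independent of some element of $S'$. Therefore
\begin{equation}\label{cover}
T_{S,S'}\neq0\quad\Longrightarrow\quad S'=\bigcup_{j\in S}E(j,S').
\end{equation}

\begin{definition}\label{weight}
For $\omega\colon J\to\mathbb Z_{\ge0}$ and $E\subseteq J$ put $\omega(E)=\sum_{k\in E}\omega(k)$. We call $\omega$ a \emph{weight function} if $\omega(E(j,S))<\omega(j)$ whenever $S$ is a face, $j\notin S$ and $E(j,S)\neq\emptyset$. If $L$ is congruence uniform, then by (L2) the recursion
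\[\omega_L(j)=\max\big(\{0\}\cup\{1+\omega_L(E(j,S)) : j\notin S,\ E(j,S)\ne\emptyset\}\big)\]
defines the smallest weight function. For $\varepsilon\in\{0,1\}$ we put
\[h_\varepsilon=\max\{\omega_L(S): S\text{ a face},\ |S|\equiv\varepsilon \bmod 2\}.\]
\end{definition}

\begin{proposition}\label{leading}
Let $\omega$ be a weight function and let $F_d\subseteq V$ be the span of the $v^S$ with $\omega(S)\le d$. Then $\iota(F_d)\subseteq F_d$ and $(T-\iota)(F_d)\subseteq F_{d-1}$. More precisely:
\begin{enumerate}
\item If $S'\subseteq S$, then $T_{S,S'}=(-1)^{|S'|}$.
\item If $S'\not\subseteq S$ and $T_{S,S'}\neq0$, then $\omega(S')<\omega(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $j\in S\setminus S'$ we have $j\le y_{S'}$, so $f_{j,S'}=1$. The product in \eqref{entry} is therefore $\prod_{j\in S'}[j\in X]=[X=S']$.

(2) We have $\omega(E(j,S'))\le\omega(j)$ for every $j\in J$. Choose $k\in S'\setminus S$. By \eqref{cover} there is $j\in S$ with $k\in E(j,S')$. As $k\neq j$, we have $j\notin S'$, so the inequality is strict for this $j$. Now \eqref{cover} gives $\omega(S')\le\sum_{j\in S}\omega(E(j,S'))<\omega(S)$.
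\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{leading} with $\omega=\omega_L$. On $F_d/F_{d-1}$ the map $T$ agrees with the involution $\iota$, so it is diagonalisable there. Its matrix on this quotient is triangular, with diagonal entries $(-1)^{|S|}$ for the faces $S$ of weight $d$. So the eigenvalue $(-1)^\varepsilon$ can only occur for $0\le d\le h_\varepsilon$. It follows that $(T-\id)^{h_0+1}(T+\id)^{h_1+1}=0$, and $T$ is similar to $-\rho^{-1}C$.

If $L$ is distributive, then $j\le k\vee z$ and $j\not\le k_*\vee z$ force $j\le k$ and $j\not\le k_*$, that is, $j=k$. So $\dep$ is empty and $\omega_L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
(1)$\Rightarrow$(2). Order the faces by weight and, within each weight, by cardinality. By Proposition \ref{leading}, the matrix $(T_{S,S'})$ is then triangular. So we can take $\pi=\rho$.

(2)$\Leftrightarrow$(3). As $C$ is invertible, there is a permutation $\pi$ with $\alpha(x,\pi x)\ne0$ for all $x$, and the permutation in (2) must be of this kind. Draw an arrow $x\to y$ whenever $x\neq y$ and $\alpha(x,\pi y)\neq0$. There is a second non-zero term in $\det C$ if and only if this graph has an oriented cycle. It has no oriented cycle if and only if $\pi^{-1}C$ is triangular for some total order. This also shows that $\pi$ in (2) is unique.

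(2)$\Rightarrow$(1). The matrices $(\alpha(x,\pi y))_{x,y}$ and $(\beta(\pi x,y))_{x,y}$ are inverse to each other. So there is a total order $\preceq$ such that for both of them a non-zero entry in position $(x,y)$ implies $y\preceq x$. By Lemma \ref{crosscut},
\[j\nearrow m\ \Longrightarrow\ \pi^{-1}(m)\preceq j,\qquad\qquad k\searrow m\ \Longrightarrow\ k\preceq\pi^{-1}(m).\]
Hence $j\updownarrow m$ implies $m=\pi(j)$. Since every element of $J$ and every element of $M$ has at least one $\updownarrow$-partner, $L$ is semidistributive by (L1).

Suppose that $j\dep k$, with witness $z$. Choose $m\ge k_*\vee z$ maximal with $j\not\le m$. Then $j\nearrow m$ by \eqref{maximal}. Also $k\searrow m$, since $k\le m$ would give $j\le k\vee z\le m$. Thus $k\prec j$. So $\dep$ has no cycles, and (L2) applies.
\end{proof}

The first statement of the next corollary was known for distributive lattices \cite[Corollary 1.3]{KMT}.

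\begin{corollary}
The Coxeter matrix of a congruence uniform lattice has permanent $\pm1$. The characteristic polynomial of $\rho^{-1}C$ is $\prod_{x\in L}(\lambda+(-1)^{d(x)})$, where $d(x)$ is the number of lower covers of $x$.
\end{corollary}

\begin{example}
Let $L$ be the pentagon with chains $\hat0<a<b<\hat1$ and $\hat0<c<\hat1$. Then $\kappa(a)=c$, $\kappa(b)=a$, $\kappa(c)=b$, and the faces are $\emptyset$, the singletons and $\{a,c\}$. The weights of $a,b,c$ are $0,1,0$, so $h_0=0$ and $h_1=1$. We have $u_a=w_a$, $u_c=w_c$ and $u_b=1-v_a-v_b+v_av_c$. This gives $(T^2-\id)v_b=v_a-v_c\neq0$. The minimal polynomial of $\rho^{-1}C$ is $(\lambda+1)(\lambda-1)^2$.
\end{example}

\begin{example}\label{torsion}
Let $\Lambda$ be a finite dimensional algebra with finitely many torsion classes. They form a congruence uniform lattice. Its join-irreducible elements are the torsion classes generated by a single brick $B$, and $\kappa$ sends this class to ${}^\perp B$. The faces are the sets of pairwise $\Hom$-orthogonal bricks. See \cite{DIRRT,RST}. We claim that
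\[\omega(B)=\ell(B)-1,\]
where $\ell$ is the length, is a weight function.

Let $S$ be a face and $\mathcal U=y_S$. For $X\subseteq S$, the modules in $\mathcal U^\perp\cap(\mathcal U\vee\bigvee X)$ are those in the extension closure $\Filt X$, and $\Filt S$ is an abelian category whose simple objects are the elements of $S$; see \cite[Sections 2 and 5]{AP}. Let $\bar B$ be the largest quotient of $B$ in $\mathcal U^\perp$. Then $f_{B,S}(X)=[\bar B\in\Filt X]$. So if $E=E(B,S)$ is non-empty, it is the set of composition factors of $\bar B$ in $\Filt S$. Hence $\sum_{B'\in E}\ell(B')\le\ell(B)$. This gives $\omega(E)<\omega(B)$ unless $E=\{B\}$, in which case $B\in S$.
\end{example}

\begin{remark}
The results of \cite{KMT} give an identity of the same shape for every Auslander regular algebra, with grade bijection $R$. Suppose that $I_x$ has projective dimension $g(x)$. By \cite{KMT}, its minimal projective resolution ends in $P_{R(x)}$, which has injective dimension $g(x)$. The Auslander condition for the opposite algebra shows that the earlier terms only involve $P_{R(y)}$ with $g(y)<g(x)$. Hence $\prod_g(R^{-1}C+(-1)^g\id)=0$, where $g$ runs over the distinct values $g(x)$. For a higher Auslander algebra of global dimension $n+1$ these are $0$ and $n+1$. So the identities of \cite[Theorem 1.2]{MTY} hold for all higher Auslander algebras.
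\end{remark}

\section{Weak orders and Tamari lattices}

We prove Theorem \ref{tamari} by bounding the minimal polynomial from above for the weak order and from below for the Tamari lattice. The two bounds are connected by the following lemma. Recall that quotients of finite semidistributive lattices are semidistributive \cite{RST}.

\begin{lemma}\label{quotient}
Let $\theta\colon L\to L'$ be a surjective homomorphism of semidistributive lattices. The minimal polynomial of $T$ for $L'$ divides that for $L$.
\end{lemma}

\begin{proof}
Let $j'\in L'$ be join-irreducible, $j=\min\theta^{-1}(j')$ and $m=\max\theta^{-1}(\kappa(j'))$. Then $z\ge j$ if and only if $\theta(z)\ge j'$, and $z\le m$ if and only if $\theta(z)\le\kappa(j')$. In particular $j\not\le m$. Every $z<j$ satisfies $\theta(z)\le j'_*\le\kappa(j')$, so $j\in J$ and $j_*\le m$. Dually $m\in M$ and $j\le m^*$. Thus $m=\kappa(j)$.

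It follows that $j'\mapsto j$ sends faces to faces, and that the injective ring homomorphism $f\mapsto f\circ\theta$ sends $u_{j'}$ to $u_j$ and $v_{j'}$ to $v_j$. So this homomorphism intertwines the two operators $T$.
\end{proof}

We write permutations in one-line notation. An \emph{inversion} is a pair of values $(c,d)$ with $c<d$ and $d$ to the left of $c$. The weak order is the order by inclusion of inversion sets, and it is congruence uniform \cite{Ca}.

A join-irreducible permutation $j$ is a concatenation of two increasing sequences, the first ending in $b_j$ and the second starting with $a_j<b_j$. Its inversions are the pairs $c<d$ with $d$ in the first sequence and $c$ in the second. They satisfy $a_j\le c<d\le b_j$, and all except $(a_j,b_j)$ are inversions of $j_*$.

\begin{lemma}\label{weak}
On the weak order of $\mathfrak S_{n+1}$, the function $\omega(j)=b_j-a_j-1$ is a weight function. A face with $r$ elements satisfies $r\le n$ and has weight at most $r(n-r)$.
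\end{lemma}

\begin{proof}
Let $S$ be a face with $r$ elements and $y=y_S$. For $k\in S$ we have $k_*\le y$ and $k\not\le y$, so the inversion added by the cover $y\vee k$ is $(a_k,b_k)$. Thus the pairs $(a_k,b_k)$ are the ascents of $y$, that is, its increasing pairs of adjacent entries. In particular $r\le n$, the $a_k$ are distinct and the $b_k$ are distinct. Hence $\sum_k(b_k-a_k)\le r(n+1-r)$, which is the second claim.

For $X\subseteq S$, the join $y\vee\bigvee X$ is obtained by reversing the maximal segments of $y$ formed by ascents in $X$. Let $j\notin S$ and suppose that $E=E(j,S)$ is non-empty, so that $j\le y\vee\bigvee S$. Number the maximal increasing runs of $y$ from left to right, and let $\sigma(c)$ be the number of the run containing $c$. Every inversion $(c,d)$ of $j$ is an inversion of $y$ or lies within one run, so $\sigma(d)\le\sigma(c)$. Moreover, for each $k\in E$ there is an inversion $(c,d)$ of $j$ with
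\[\sigma(c)=\sigma(a_k)=\sigma(d),\qquad c\le a_k<b_k\le d.\]

We claim that the real open intervals $]a_k,b_k[$ with $k\in E$ are pairwise disjoint. Suppose that those of $k\ne k'$ meet, and let $(c,d)$ and $(c',d')$ be associated inversions. Then $c<d'$ and $c'<d$, so $(c,d')$ and $(c',d)$ are inversions of $j$ too. Hence
\[\sigma(d')\le\sigma(c)=\sigma(d)\le\sigma(c')=\sigma(d').\]
So the two ascents lie in the same run. But distinct ascents of one run give disjoint open intervals, and the claim follows.

These intervals lie in $]a_j,b_j[$. Therefore $\omega(E)<\omega(j)$, unless $E=\{k\}$ with $(a_k,b_k)=(a_j,b_j)$. In that case $y\vee j=y\vee k$ and $j_*\le y$. As $j\neq k$, the element $j\wedge k$ lies below $j_*$ or $k_*$, and so below $y$. This contradicts semidistributivity.
\end{proof}

We now turn to $\Tam_n$. The bricks are the interval modules $[i,j]$ with $1\le i\le j\le n$. The quotients of $[i,j]$ are the $[i,l]$, and its submodules are the $[l,j]$. A set of intervals is a face when any two of them are disjoint, or nested without a common endpoint. For a torsion class $\mathcal T$, the values $u_{ij}(\mathcal T)$ and $v_{ij}(\mathcal T)$ record whether $[i,j]$ lies in $\mathcal T$ and in $\mathcal T^\perp$, respectively. We use the weight function $\omega([i,j])=j-i$ of Example \ref{torsion} and its filtration $F_d$. Put $G_d=F_d/F_{d-1}$ and $G=\bigoplus_dG_d$.

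By \eqref{N} we have $T^2-\id=N+\iota N\iota+N\iota N\iota$, and by Proposition \ref{leading} the map $N$ lowers the filtration. We keep the names $\iota$ and $N$ for the induced maps on $G$, of degrees $0$ and $-1$. Then $T^2-\id$ induces the map
\[\partial=N+\iota N\iota\colon G_d\to G_{d-1}.\]
To describe it, order the $r$-element subsets of $\{1,\dots,n\}$ by comparing their increasing enumerations entry by entry. A cover $K\lessdot K'$ raises one element by $1$. Write $\Sigma K$ for the sum of the elements of $K$.

\begin{proposition}\label{partial}
The space $G$ has a basis of elements $z(K,K')$, of degree $\Sigma K'-\Sigma K$, indexed by the pairs $K\le K'$ of subsets of $\{1,\dots,n\}$ of the same size. We have $\iota z(K,K')=(-1)^{|K|}z(K,K')$ and
\[\partial z(K,K')=\sum_{K\le K''\lessdot K'}z(K,K'')-\sum_{K\lessdot K''\le K'}z(K'',K').\]
\end{proposition}

\begin{proof}
\emph{Step 1: the ring $G$.} The class $\mathcal T^\perp$ is closed under submodules and extensions. With the convention $v_{j+1,j}=1$, this gives
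\begin{equation}\label{straighten}
v_{ij}v_{i'j'}=v_{ij}v_{j+1,j'}\qquad\text{for } i\le i'\le j\le j'.
\end{equation}
Any two intervals that are equal or do not form a face are in this position. Applying \eqref{straighten} shortens or deletes an interval. So every monomial in the $v_{ij}$ equals some $v^S$ of no larger weight. Hence $F_dF_e\subseteq F_{d+e}$, and $G$ is a graded ring.

Let $e_i=w_{ii}=u_{ii}\in G_0$, and for $i<j$ let $g_{ij}\in G_{j-i}$ be the class of $w_{ij}$. By \eqref{straighten},
\begin{equation}\label{relations}
e_ig_{ij}=g_{ij},\qquad e_jg_{ij}=0,\qquad g_{ij}g_{i'j'}=0\quad\text{for }i\le i'\le j\le j'.
\end{equation}

Consider words of length $n$ in the letters $U,D,\bullet,\circ$ in which the $U$'s and $D$'s form a balanced sequence of opening and closing brackets. Such a word stands for the product of the following factors: $g_{ij}$ for each matched pair in positions $i<j$, $e_l$ for each $\bullet$ in position $l$, and $1-e_l$ for each $\circ$ in position $l$. By the description of the faces, the words form a basis of $G$. The map $\iota$ exchanges $\bullet$ and $\circ$ and multiplies by $-1$ for each $U$.

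\emph{Step 2: the map $N$.} For each torsion class, exactly one submodule of $[i,j]$ is torsion with torsion-free quotient. Therefore
\[u_{ij}-w_{ij}=-\sum_{l=i}^{j-1}(1-w_{il})\,u_{l+1,j}.\]
By induction on $j-i$, this element lies in $F_{j-i-1}$. Its class $\eta_{ij}\in G_{j-i-1}$ is $-(1-e_i)e_j$ if $j=i+1$, and
\[\eta_{ij}=-(1-e_i)g_{i+1,j}+g_{i,j-1}e_j+\sum_{l=i+1}^{j-2}g_{il}g_{l+1,j}\qquad\text{if }j\ge i+2.\]
By \eqref{N}, the map $N$ acts on a word by replacing one factor $g_{ij}$ by $\eta_{ij}$ and summing over all choices.

Let $j\ge i+2$, and multiply each term of $\eta_{ij}$ by the remaining factors of the word, using \eqref{relations}. The first term survives only if the letter in position $i+1$ is $\bullet$. The second survives only if the letter in position $j-1$ is $\circ$. The term $g_{il}g_{l+1,j}$ survives only if the letters in positions $l,l+1$ are $\circ\bullet$ and $(i,j)$ is the innermost matched pair enclosing them. Thus $N$ is the sum, over all pairs of adjacent positions, of the substitutions
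\[U\bullet\mapsto-{\circ}U,\qquad {\circ}D\mapsto D\bullet,\qquad UD\mapsto-{\circ}{\bullet},\qquad {\circ}{\bullet}\mapsto DU .\]
Here all other pairs of letters are sent to $0$, and an unbalanced word is read as $0$. Conjugating by $\iota$ shows that $\iota N\iota$ is given by
\[U\circ\mapsto-{\bullet}U,\qquad {\bullet}D\mapsto D\circ,\qquad UD\mapsto{\bullet}{\circ},\qquad {\bullet}{\circ}\mapsto-DU .\]

\emph{Step 3: a change of letters.} Put $p={\bullet}+{\circ}$ and $q={\bullet}-{\circ}$. The balanced words in $U,D,p,q$ form another basis, and adding the two lists above shows that $\partial$ is given by
\[\begin{array}{llll}
pD\mapsto Dp,\qquad& Uq\mapsto qU,\qquad& pq\mapsto 2DU,\qquad& UD\mapsto\frac12(qp-pq),\\[2pt]
qD\mapsto -Dq,& Up\mapsto -pU,& qp\mapsto -2DU.&
\end{array}\]
Given a word, let $K$ be the set of positions of $U$ and $q$, and $K'$ the set of positions of $D$ and $q$. This is the usual bijection between balanced words and pairs $K\le K'$. Let $z(K,K')$ be the word multiplied by $2$ for each letter $U$. Its degree and its $\iota$-eigenvalue are as stated.

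Lowering an element of $K'$ by one changes $pD$, $Uq$, $pq$, $UD$ into $Dp$, $qU$, $DU$, $qp$, respectively. Raising an element of $K$ by one changes $qD$, $Up$, $qp$, $UD$ into $Dq$, $pU$, $DU$, $pq$. In the basis $z(K,K')$, the moves of the first kind occur in $\partial$ with coefficient $1$ and those of the second kind with coefficient $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tamari}]
Let $\mu$ be the least common multiple of the polynomials $(\lambda-(-1)^r)^{r(n-r)+1}$ for $0\le r\le n$. By Lemma \ref{weak}, the minimality of $\omega_L$ and Theorem \ref{main}, we have $\mu(T)=0$ for the weak order. By Lemma \ref{quotient}, it remains to show that $\mu$ divides the minimal polynomial of $T$ for $\Tam_n$.

Fix $r$ and put $d=r(n-r)$, $K_0=\{1,\dots,r\}$ and $K_1=\{n-r+1,\dots,n\}$. By Proposition \ref{partial}, the coefficient of $z(K_0,K_0)$ in $\partial^dz(K_0,K_1)$ is the number of maximal chains from $K_0$ to $K_1$. In particular it is not zero.

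The projection onto the generalised eigenspace of $T$ for the eigenvalue $(-1)^r$ is a polynomial in $T$. It therefore preserves the filtration, and on $G$ it induces the projection onto the $(-1)^r$-eigenspace of $\iota$. So $z(K_0,K_1)$ lifts to an element $f\in F_d$ of this generalised eigenspace. We have $(T^2-\id)^df\neq0$, and hence $(T-(-1)^r\id)^df\neq0$. Thus $(\lambda-(-1)^r)^{d+1}$ divides the minimal polynomial, as required.

For the last assertion, we have seen that $h_\varepsilon\le\max\{r(n-r):0\le r\le n,\ r\equiv\varepsilon\bmod 2\}$ for the weak order. The same bound holds for $\Tam_n$: by Proposition \ref{partial}, this maximum is the largest $d$ for which $\iota$ has the eigenvalue $(-1)^\varepsilon$ on $G_d$. Theorem \ref{main} then forces equality in both cases.
\end{proof}

\section{Semidistributive lattices}

\begin{proof}[Proof of Theorem \ref{sd}(1)]
One direction is \eqref{hopkins}. Suppose that $T=T^{-1}$. Comparing entries gives $\alpha(x,\rho y)=\beta(\rho x,y)$ for all $x,y\in L$. By Lemma \ref{crosscut}, for $j,k\in J$ we have $j\nearrow\kappa(k)$ if and only if $k\searrow\kappa(j)$.

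Assume that $j\nearrow\kappa(k)$. Then $j\vee\kappa(k)=\kappa(k)^*$, so $k\le j$ by (L1). Also $k\not\le\kappa(j)$, so $k\not\le j_*$. Hence $k=j$. By \eqref{maximal}, it follows that $\kappa(j)$ is the greatest element that is not above $j$. So $j\le x\vee y$ implies $j\le x$ or $j\le y$. The map $x\mapsto\{j\in J:j\le x\}$ is then a lattice embedding into a Boolean lattice, and $L$ is distributive.
\end{proof}

For the two examples we use the following special case of \cite[Theorem 1.2]{RST}. Let $\to$ be a reflexive relation on a finite set $J$, with no oriented cycles other than loops. Write $j\twoheadrightarrow k$ if $k\to l$ always implies $j\to l$, and $j\hookrightarrow k$ if $l\to j$ always implies $l\to k$. Suppose that every arrow is of one of these two kinds. Consider the pairs $(X,Y)$ of subsets of $J$ that are maximal with the property that there is no arrow from $X$ to $Y$. Ordered by inclusion of $X$, they form a semidistributive lattice. Its join-irreducible elements are indexed by $J$, with $u_j(X,Y)=[j\in X]$ and $v_j(X,Y)=[j\in Y]$. Its faces are the sets with no arrows between distinct elements. By maximality,
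\begin{equation}\label{galois}
u_j=\prod_{j\to k}w_k,\qquad v_k=\prod_{j\to k}(1-u_j).
\end{equation}

Let $J=\{a,b,c,d,1,\dots,6\}$, with all loops and the arrows
\[\begin{array}{lll}
a\twoheadrightarrow b,1,5,6,\qquad& b\twoheadrightarrow1,\qquad& 3\hookrightarrow a\hookrightarrow d,\quad 3\hookrightarrow d,\\[2pt]
c\twoheadrightarrow d,2,6,& d\twoheadrightarrow2,& 4\hookrightarrow c\hookrightarrow b,\quad 4\hookrightarrow b.
\end{array}\]
Each arrow is of the indicated kind, and there are no cycles. Let $L_2$ be the resulting lattice, and $L_1$ the lattice obtained after deleting $5$ and $6$ from $J$. An alternating cycle such as $a,b,c,d$ is the classical way to make a semidistributive lattice fail to be congruence uniform; compare \cite{FJN}. The elements $5$ and $6$ serve to hide this cycle from the spectrum of $T$.

\begin{proof}[Proof of Theorem \ref{sd}(2) and (3)]
We compute in $L_2$. The same formulas hold in $L_1$ after omitting everything indexed by $5$ or $6$. From \eqref{galois} we get $u_i=w_i$ for $1\le i\le6$, and
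\begin{equation}\label{exrel}
\begin{array}{lll}
v_d\le v_a\le v_3,\quad& v_av_k=v_3v_k\ \ (k=b,1,5,6),\quad& v_bv_1=v_cv_1,\\[2pt]
v_b\le v_c\le v_4,& v_cv_k=v_4v_k\ \ (k=d,2,6),& v_dv_2=v_av_2.
\end{array}
\end{equation}
For instance, if $1\in Y$ then $a,b\notin X$, so that both $b\in Y$ and $c\in Y$ are equivalent to $c,4\notin X$. It follows that
\[u_b=w_bw_1,\quad u_d=w_dw_2,\quad u_a=w_aw_bw_1w_5w_6,\quad u_c=w_cw_dw_2w_6 .\]

Let $V_i$ be the span of the $v^S$ with $|S\cap\{a,b,c,d\}|\le i$, so that $V_2=V$. Then $V_0$ is the subring generated by $v_1,\dots,v_6$, and $V_1$ is a $V_0$-module by \eqref{exrel}. The map $\iota$ preserves both spaces, and $T=\iota$ on $V_0$.

The faces contributing to $V/V_1$ are $\{a,c\}$ and the sets between $\{b,d\}$ and $\{b,d,5,6\}$. By \eqref{exrel}, modulo $V_1$ we have
\[u_au_c=w_aw_cw_1w_2w_5w_6\equiv v_av_c,\qquad u_bu_d=w_bw_dw_1w_2\equiv v_bv_d .\]
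So $T\equiv\iota$ modulo $V_1$ on these basis elements. Modulo $V_0$, the relations \eqref{exrel} give
\begin{equation}\label{exu}
\begin{array}{ll}
u_b\equiv-v_b+v_cv_1,\qquad& u_a\equiv-v_a+u_bw_3w_5w_6,\\[2pt]
u_d\equiv-v_d+v_av_2,& u_c\equiv-v_c+u_dw_4w_6 .
\end{array}
\end{equation}
In particular $T$ preserves $V_1$, and it acts as an involution on $V_0$ and on $V/V_1$. It remains to study $V_1/V_0$.

This space has a basis consisting of the elements
\[a(\xi_2,\xi_4),\quad b(\xi_2,\xi_3,\xi_5,\xi_6),\quad c(\xi_1,\xi_3,\xi_5),\quad d(\xi_1,\xi_4,\xi_5,\xi_6)\qquad(\xi_i\in\{0,1\}).\]
Here the indices are the numbers not adjacent to the letter $k$, and $k(\xi)$ is the product of $v_k$, the $w_i$ with $\xi_i=1$ and the $v_i$ with $\xi_i=0$. Counting dimensions gives $|L_2|=64+44+5=113$ and $|L_1|=16+16+2=34$.

We have $\iota k(\xi)=-k(\bar\xi)$, where $\bar\xi_i=1-\xi_i$. The map $\id+N$ replaces the factor $v_k$ of $k(\xi)$ by $-u_k$. By \eqref{exrel} and \eqref{exu},
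\begin{equation}\label{exN}
\begin{aligned}
Na(\xi_2,0)&=(\id+N)\,b(\xi_2,1,1,1),& Nb(1,\xi_3,\xi_5,1)&=-c(0,\xi_3,\xi_5),\\
Nc(\xi_1,0,\xi_5)&=(\id+N)\,d(\xi_1,1,\xi_5,1),& Nd(1,\xi_4,1,1)&=-a(0,\xi_4),
\end{aligned}
\end{equation}
and $N$ kills all other basis elements.

(2) In $L_1$, the trace of $T^2$ on $V_1/V_0$ is $16+2\tr N+\tr(N\iota N\iota)$, and $\tr N=0$. Only passages from $a$ to $c$ and back, or from $c$ to $a$ and back, contribute to the last term. By \eqref{exN} the relevant coefficients are that of $c(0,1)$ in $Na(1,0)$ and that of $a(0,1)$ in $Nc(1,0)$, both equal to $-1$. Hence $\tr(N\iota N\iota)=2$. On the whole of $V$ we get $\tr T^2=36>34=\dim V$. So $T$ has an eigenvalue of absolute value greater than $1$.

(3) In $L_2$, form a directed graph whose vertices are the pairs $\{k(\xi),k(\bar\xi)\}$. For each equation in \eqref{exN}, draw an edge from the pair of the basis element on the left to the pair of the one displayed on the right. Then $N$ sends each basis element to a combination of elements reached by one or two edges.

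An oriented cycle in this graph would visit the letters $a,b,c,d$ in turn. An edge leaving the letter $a$ ends at a vertex with $\xi_3=\xi_5=\xi_6$. The next edge can then only end at the pair of $c(0,1,1)$, for which $\xi_1\neq\xi_5$. The edge after that ends at a vertex with letter $d$ and $\xi_1\ne\xi_5$, and no edge leaves such a vertex. So the graph is acyclic. Consequently $T=(\id+N)\iota$ is block triangular on $V_1/V_0$, with diagonal blocks given by $\iota$. All eigenvalues of $T$ are therefore $\pm1$, and $T^2$ is unipotent.

Finally, \eqref{exu} shows that $T_{\{a\},\{c,1\}}=T_{\{c\},\{a,2\}}=1$. By \eqref{cover} we get $a\dep c\dep a$. So $L_2$ is not congruence uniform.
\end{proof}

The lattice $L_1$ is isomorphic to the interval of $L_2$ formed by the pairs with $5,6\in X$. So unipotence of $(\rho^{-1}C)^2$ does not pass to intervals, although it passes to quotients by Lemma \ref{quotient}. In particular, the semidistributive lattices with this property cannot be described by forbidden sublattices or intervals. We do not know a lattice-theoretic description of them.

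\begin{thebibliography}{DJMSSTW}

\bibitem[AP]{AP} S. Asai, C. Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, arXiv:1905.01148.

\bibitem[B]{B} E. Barnard, \emph{The canonical join complex}, Electron. J. Combin. 26 (2019), Paper 1.24.

\bibitem[Ca]{Ca} N. Caspard, \emph{The lattice of permutations is bounded}, Internat. J. Algebra Comput. 10 (2000), 481--489.

\bibitem[Da]{Da} A. Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. 31 (1979), 69--78.

\bibitem[DJMSSTW]{DJMSSTW} C. Defant, Y. Jiang, R. Marczinzik, A. Segovia, D. E Speyer, H. Thomas, N. Williams, \emph{Rowmotion and echelonmotion}, arXiv:2507.18230.

\bibitem[DW]{DW} C. Defant, N. Williams, \emph{Semidistrim lattices}, Forum Math. Sigma 11 (2023), e50.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

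\bibitem[FJN]{FJN} R. Freese, J. Je\v{z}ek, J. B. Nation, \emph{Free lattices}, Mathematical Surveys and Monographs 42, Amer. Math. Soc., 1995.

\bibitem[IT]{IT} C. Ingalls, H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009), 1533--1562.

\bibitem[IM]{IM} O. Iyama, R. Marczinzik, \emph{Distributive lattices and Auslander regular algebras}, Adv. Math. 398 (2022), 108233.

\bibitem[KKM]{KKM} V. Kl\'asz, M. Kleinau, R. Marczinzik, \emph{Classification of Auslander--Gorenstein monomial algebras: the acyclic case}, arXiv:2604.02146.

\bibitem[KMT]{KMT} V. Kl\'asz, R. Marczinzik, H. Thomas, \emph{Auslander regular algebras and Coxeter matrices}, arXiv:2501.09447.

\bibitem[Kl]{Kl} M. Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem[MTY]{MTY} R. Marczinzik, H. Thomas, E. Y\i{}ld\i{}r\i{}m, \emph{On the interaction of the Coxeter transformation and the rowmotion bijection}, J. Comb. Algebra 8 (2024), 359--374.

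\bibitem[Re]{Re} N. Reading, \emph{Cambrian lattices}, Adv. Math. 205 (2006), 313--353.

\bibitem[RST]{RST} N. Reading, D. E Speyer, H. Thomas, \emph{The fundamental theorem of finite semidistributive lattices}, arXiv:1907.08050.

\bibitem[Ro]{Ro} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 2 (1964), 340--368.

\end{thebibliography}

\end{document}
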